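\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Aa}{\text{\sl\AA}}
\newcommand{\Arhus}{\AA rhus}
\newcommand{\Gint}{\int^{FG}}
\newcommand{\Zc}{\check{Z}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\st}[2]{\,{}^{#1}\!\!\frown^{#2}}

\begin{document}

\title[The \AA{}rhus integral as a value at infinity]
{The \AA{}rhus integral as a value at infinity: short proofs of
invariance and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bar-Natan, Garoufalidis, Rozansky
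and Thurston that the \Arhus{} integral is an invariant of rational
homology 3-spheres, and that on integer homology spheres it is universal
among finite type invariants. We glue the legs of the Kontsevich integral
in pairs, count the pairs on each link component with a formal variable,
and discard closed loops. This operation is linear, and the $AS$ relation
shows that it is defined on links. Summing a geometric series shows that
the result is a rational function whose value at infinity is the \Arhus{}
integral. The same geometric series gives invariance under handle slides,
and a bound on the degree of a polynomial gives universality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \Arhus{} integral was introduced by Bar-Natan, Garoufalidis, Rozansky
and Thurston in~\cite{A1}, and they established its invariance and
universality in~\cite{A2}. This note proves both by a shorter argument.
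Recall that the pre-normalized integral $\Aa_0$ is the composite
\[
  \{\text{regular pure tangles}\}
  \xrightarrow{\ \Zc\ }\calA(\uparrow_X)
  \xrightarrow{\ \sigma\ }\calB(X)
  \xrightarrow{\ \Gint\ }\calA(\emptyset).
\]
The ingredients are as follows.
\begin{itemize}
\item A framed pure tangle (string link) or link, with components labeled
  by a finite set $X$, is \emph{regular} if its linking matrix is
  invertible.
\item $\calA(\uparrow_X)$, $\calB(X)$ and $\calA(\emptyset)$ are the
  spaces of uni-trivalent diagrams with legs on $X$-labeled strands, with
  free $X$-labeled legs, and with no legs.
\item $\Zc(T)=\nu^{\otimes X}\cdot\Delta_X\nu\cdot Z(T)$. Here $Z$ is the
  framed Kontsevich integral, $\nu$ is its value on the unknot, and
  $\Delta_X$ replaces one strand by parallel strands indexed by $X$.
\item $\sigma$ is the inverse of the symmetrization map $\chi$.
\item $\Gint$ is formal Gaussian integration, recalled in
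  equation~\eqref{eq:Gint}.
\end{itemize}

\begin{proposition}\label{prop:main}
$\Aa_0(T)$ depends only on the link obtained by closing $T$. It is
unchanged by reversing the orientation of a component and by the second
Kirby move.
\end{proposition}

\begin{definition}
Write $O_\pm$ for the $\pm1$-framed unknot. If the linking matrix of a
regular link $L$ has $\sigma_+$ positive and $\sigma_-$ negative
eigenvalues, put
\[ \Aa(L)=\Aa_0(O_+)^{-\sigma_+}\Aa_0(O_-)^{-\sigma_-}\Aa_0(L). \]
\end{definition}

\begin{theorem}\label{thm:inv}
$\Aa(L)$ is unchanged by orientation reversals and by both Kirby moves. It
depends only on the oriented rational homology sphere obtained by surgery
on $L$.
\end{theorem}

Universality is theorem~\ref{thm:univ}, in section~\ref{sec:univ}.

Gaussian integration is awkward to work with because it is not a linear
functional on diagrams: one must first split off the quadratic part and
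invert it. We replace it by a linear map $\Theta$, defined on all diagrams
and taking values in power series, and we prove that
\[ \Aa_0(L)=\Theta(L)\big|_{u=\infty}. \]
The invariance proof consists of one geometric series
(lemma~\ref{lem:chains}), one cancellation by $AS$
(proposition~\ref{prop:closure}), and one exchange of limits for a
rational function (proposition~\ref{prop:slide}).

The proof in~\cite{A2} develops linear changes of variables, a Fubini
theorem and integration by parts for diagrams. It also uses a cyclic
invariance lemma and the description of the product of strands by gluing
Baker--Campbell--Hausdorff forests. We need none of these results.
Bar-Natan and Lawrence~\cite[proposition~2.2]{BL} showed that $\Gint$ is
well defined on links, by an induction based on the Fubini theorem. A
different route to theorem~\ref{thm:inv} is to construct the invariant of
Le, Murakami and Ohtsuki~\cite{LMO} (see the survey~\cite{EV}) and then
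compare it with $\Aa$, as in~\cite{A3}. That route requires the relations
$O_m$ and $P_{m+1}$, a proof that they do not collapse the theory, and the
comparison theorem.

Several ideas below are borrowed. The closest relative of $\Theta$ is the
``negative-dimensional integral'' of~\cite{A3}, which pairs exactly $2m$
legs of each label and gives a loop the value $-2m$. We pair any number of
legs and give a loop the value $0$. The cancellation in
proposition~\ref{prop:closure} is the invariance of the strut, also used
in~\cite{BL}. Lemma~\ref{lem:chains} is a standard Feynman diagram
summation; compare the ``homogeneous reactions'' of~\cite{A2} and the
contraction theorem of~\cite{BV}. The view of a handle slide as a
translation of an integration variable is from~\cite{A1}, and the locality
and leg counting behind universality are from~\cite{Le,A2}. As far as we
know, the new points are the recovery of $\Aa_0$ from $\Theta$ and the
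proofs based on it.

\section{Formal gluing calculus}\label{sec:calc}

\subsection{Conventions.}
All spaces of diagrams are taken over $\mathbb C$, modulo $AS$, $IHX$ and
$STU$. They are completed by degree, which is half the number of univalent
and trivalent vertices. Components without legs are allowed. So are mixed
diagrams, in which the legs of some labels lie on strands and the other
legs are free.

The Poincar\'e--Birkhoff--Witt theorem holds one label at a time
(\cite{BN1,BN2}; see~\cite[section~4]{Mo} for this form). It says that the
map $\chi_x$, which averages over all ways of placing the $x$-legs on a
strand, is an isomorphism of graded coalgebras. Its inverse is $\sigma_x$,
and $\chi$ and $\sigma$ are the composites over all labels.

Diagrams without strands are multiplied by disjoint union. We write
$G/(a\to\cdots)$ for a relabeling of legs, expanded multilinearly. A
\emph{strut} $\st{a}{b}$ is a single edge with two free legs. In a diagram
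with no strut components and no strands every leg meets a trivalent
vertex, so
\begin{equation}\label{eq:legs}
  \text{a strutless diagram with $n$ trivalent vertices has at most $3n$
  legs.}
\end{equation}
For a symmetric matrix $\Lambda$ put
$Q_\Lambda=\sum_{a,b}\Lambda_{ab}\st{a}{b}$. A \emph{Gaussian} with
\emph{covariance} $\Lambda$ is a series $P\exp(Q_\Lambda/2)$ with $P$
strutless. A group-like element of $\calB(X)$ is the exponential of a
series of connected diagrams, so it is a Gaussian, and its $P$ has
constant term $1$.

\begin{definition}
Let $K$ be a symmetric matrix indexed by a subset $S\subset X$. For a
diagram $G$, let $H_KG$ be the sum over all ways of choosing some disjoint
pairs of legs with labels in $S$ and gluing the two legs of each pair. A
pair with labels $a,b$ has weight $K_{ab}$. \emph{A term containing a
circle without vertices is set to zero.} Let $\langle G\rangle_K$ be the
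part of $H_KG$ in which all legs with labels in $S$ are glued.
\end{definition}

These operations extend to all series $G$ if the entries of $K$ are power
series without constant term. By~\eqref{eq:legs} they extend to strutless
series for any $K$. For invertible $\Lambda$, the formal Gaussian integral
is by definition
\begin{equation}\label{eq:Gint}
  \Gint P\exp(Q_\Lambda/2)=\langle P\rangle_{-\Lambda^{-1}}.
\end{equation}

\subsection{Summing chains.}
Choose a formal variable $u_a$ for each label $a$.

\begin{lemma}\label{lem:chains}
Let $\Lambda$ be a symmetric matrix of numbers indexed by $S\subset X$.
Put $U=\diag(u_a)_{a\in S}$ and $W=(1-U\Lambda)^{-1}$. For every
$F\in\calB(X)$,
\[
  H_U\bigl(F\exp(Q_\Lambda/2)\bigr)
  =\Bigl[(H_{WU}F)\big/\bigl(a\to\textstyle\sum_bW_{ab}\,b\bigr)\Bigr]
   \cdot\exp(Q_{\Lambda W}/2).
\]
\end{lemma}

\begin{proof}
Expand the exponential on the left as a sum of terms with $k$ numbered and
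directed struts, each term carrying the factor $1/(2^kk!)$. After gluing,
these struts and the glued pairs line up in alternating chains. Closed
chains are discarded. The other chains are of three kinds, and we sum each
kind over its length and its intermediate labels.
\begin{itemize}
\item A chain joining two legs of $F$ labeled $a$ and $b$ has total weight
  $(U+U\Lambda U+\cdots)_{ab}=(WU)_{ab}$.
\item A chain from a leg of $F$ labeled $a$ to a free end labeled $b$ has
  total weight $(1+U\Lambda+\cdots)_{ab}=W_{ab}$. The term $1$ is a leg
  left alone.
\item A chain with two free ends labeled $a$ and $b$ has total weight
  $(\Lambda+\Lambda U\Lambda+\cdots)_{ab}=(\Lambda W)_{ab}$.
\end{itemize}
These are the three operations on the right. Circles passing through
struts of $F$ are discarded on both sides.

It remains to check the symmetry factors. If there are $r$ chains of the
third kind, number and direct them in all $2^rr!$ ways, and divide by
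$2^rr!$. Every strut now has a definite position in a directed chain, so
each configuration arises from exactly $2^kk!$ ways of numbering and
directing the struts. Thus $1/(2^kk!)$ is replaced by $1/(2^rr!)$, the
factor in $\exp(Q_{\Lambda W}/2)$.
\end{proof}

\subsection{The Gaussian integral is a value at infinity.}

\begin{definition}
If $A$ has a strand labeled $x$, let
$\Theta_x(A)=\langle\sigma_xA\rangle_{u_x}$, where only the $x$-legs are
glued. For $A\in\calA(\uparrow_X)$ and $U=\diag(u_x)_{x\in X}$, let
\[
  \Theta(A)=\Bigl(\prod_{x\in X}\Theta_x\Bigr)A=\langle\sigma A\rangle_U
  \in\calA(\emptyset)[[u_x:x\in X]].
\]
\end{definition}

The map $\Theta_x$ is linear and involves only the strand $x$. It
therefore commutes with symmetrizing, joining or gluing other strands; in
particular the order in the product is immaterial. Each glued pair lowers
the degree by one, so for a monomial $u^\alpha$,
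\begin{equation}\label{eq:deg}
  \parbox{0.8\textwidth}{the coefficient of $u^\alpha$ in the degree $j$
  part of $\Theta(A)$ depends only on the degree $j+|\alpha|$ part of
  $A$.}
\end{equation}
By a \emph{coordinate} of $\Theta(A)$ we mean a coordinate in a fixed
homogeneous basis of $\calA(\emptyset)$. It is a power series in the
$u_x$. The point $u=\infty$ is the origin in the variables $1/u_x$.

\begin{proposition}\label{prop:infty}
If $\sigma A=P\exp(Q_\Lambda/2)$ is a Gaussian, then
\[
  \Theta(A)=\langle P\rangle_K,\qquad
  K=(1-U\Lambda)^{-1}U=(U^{-1}-\Lambda)^{-1}.
\]
Its degree $j$ part is a polynomial of degree at most $3j$ in the entries
of $K$, so its coordinates are rational functions. If $\Lambda$ is
invertible, they have no pole at $u=\infty$, and
$\Theta(A)|_{u=\infty}=\Gint\sigma A$.
\end{proposition}

\begin{proof}
Apply lemma~\ref{lem:chains} with $S=X$ and $F=P$, and keep the terms
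without legs. The degree bound is~\eqref{eq:legs}. At $U^{-1}=0$ we have
$K=-\Lambda^{-1}$, which gives~\eqref{eq:Gint}.
\end{proof}

\subsection{The topological input.}
For a framed oriented link $L$, let $\Zc(L)\in\calA(\circlearrowleft_X)$
be $Z(L)$ with a copy of $\nu$ inserted in each circle. A \emph{lift} of
$L$ is a group-like element of $\calA(\uparrow_X)$ that becomes $\Zc(L)$
when the strands are closed into circles. We quote the following facts.
None of them involves Gaussian integration.

\begin{enumerate}
\item[(Z1)] \cite{LM1}\ $Z$ is an isotopy invariant. It is the product of
  group-like contributions from the pieces of a decomposition into
  tangles, and its degree $1$ part records the linking matrix. Hence
  cutting each component at a point gives a lift, and for every lift $A$
  the series $\sigma A$ is a Gaussian whose covariance is the linking
  matrix. Changing the associator, or the spacing or bracketing of the
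  ends, changes $Z$ of a pure tangle by a conjugation.
\item[(Z2)] \cite{LM1}\ Reversing a component multiplies each diagram by
  $-1$ for every leg on that component. Deleting a component keeps the
  diagrams with no legs on it. A split union of links gives a disjoint
  union of diagrams.
\item[(Z3)] \cite[section~4]{LM2}\ For a suitable associator and
  bracketing, doubling a component of a tangle acts on $Z$ by doubling the
  strand, that is, by summing over all ways of distributing its legs
  between two copies.
\item[(Z4)] \cite{LMMO}, \cite[section~1]{LMO}\ Let $L'$ be obtained from
  $L$ by sliding $x$ over $y$, with matching orientations. Let $\Delta$
  double the strand $y$ into $y$ and $y'$, let $\mu$ join $y'$ to the end
  of $x$, and put $\Upsilon=\mu\Delta$. Then $L$ has a lift $A$, cut at
  the band of the slide, such that $\Upsilon A$ closes to $\Zc(L')$.
  Since $\Delta$ and $\mu$ preserve group-like elements, $\Upsilon A$ is a
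  lift of $L'$.
\item[(K)] \cite{Ki,FR}\ Two framed links present the same oriented
  3-manifold if and only if they are related by isotopy, by adding or
  removing a split $O_\pm$, and by sliding other components over a
  $\pm1$-framed unknot. (A Fenn--Rourke move is a sequence of such slides
  followed by a removal.)
\end{enumerate}
Section~\ref{subsec:Kirby} shows that Kirby's original theorem could be
used in place of~(K).

\section{The invariance proof}

\subsection{$\Aa_0$ is defined on links.}

\begin{proposition}\label{prop:closure}
For any $A\in\calA(\uparrow_X)$, the series $\Theta(A)$ depends only on
the closure of $A$ in $\calA(\circlearrowleft_X)$.
\end{proposition}

\begin{proof}
The kernel of closure is spanned by differences
$E^{\mathrm{top}}-E^{\mathrm{bot}}$, where $E$ is a diagram with one loose
leg $*$, which is attached either at the top or at the bottom of some
strand $x$. It suffices to show that $\Theta_x$ kills such a difference.
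Since $\chi_x$ is onto, we may assume that $E=\chi_xC$ for a diagram $C$
with free $x$-legs.

Move $*$ up the strand past one leg at a time. By $STU$,
\[ E^{\mathrm{top}}-E^{\mathrm{bot}}=\chi_x\sum_\ell C_\ell. \]
Here $\ell$ runs over the $x$-legs of $C$, and $C_\ell$ is obtained by
attaching $*$ to the edge that ends at $\ell$, always from the same side
as seen from $\ell$. Now fix a pairing of the $x$-legs. If it pairs $\ell$
with $\ell'$, then after gluing, $C_\ell$ and $C_{\ell'}$ are the same
graph with opposite orientations at the new vertex. They cancel by $AS$.
\end{proof}

We may therefore write $\Theta(L)$ for $\Theta$ of any lift of $L$.

If $L$ is the closure of a pure tangle $T$, then $\Zc(T)$ is a lift of
$L$. This is the purpose of its normalization, and the check is the usual
one. The link $L$ is $T$ inserted into the $X$-fold parallel of the
unknot, and by~(Z3) the part outside $T$ contributes $\Delta_X\nu$. The
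conjugations in~(Z1) disappear on closing, because
$\nu^{\otimes X}\Delta_X\nu$ is central.

Proposition~\ref{prop:infty} now shows that for regular $T$,
\begin{equation}\label{eq:formula}
  \Aa_0(T)=\Theta(L)\big|_{u=\infty}.
\end{equation}
So $\Aa_0$ depends only on $L$, and it equals $\Gint\sigma A$ for every
lift $A$. Only diagrams with an even number of $x$-legs contribute to
$\langle\sigma A\rangle_U$, so by~(Z2) the orientation of $x$ does not
matter.

\subsection{Handle slides.}

\begin{proposition}\label{prop:slide}
Let $A\in\calA(\uparrow_X)$ be group-like. Suppose that the covariances
$\Lambda$ of $\sigma A$ and $\Lambda'$ of $\sigma\Upsilon A$ are
invertible, and that $\lambda=\Lambda_{yy}$ is not zero. Then
$\Gint\sigma\Upsilon A=\Gint\sigma A$.
\end{proposition}

\begin{proof}
In degree $1$ the map $\Upsilon$ is the substitution $y\to x+y$, so
$\Lambda'_{yy}=\lambda$ as well. Put
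\[
  t=\frac1{u_y},\qquad w=\frac1{1-\lambda u_y}=\frac t{t-\lambda},
  \qquad v=(u_a)_{a\ne y}.
\]
Let $f$ be a coordinate of $\Theta(\Upsilon A)-\Theta(A)$, and expand it
as $f=\sum_\alpha f_\alpha v^\alpha$, where each $f_\alpha$ depends only
on $u_y$. By proposition~\ref{prop:infty}, we must show that $f$ vanishes
at $u=\infty$.

\emph{Each $f_\alpha$ vanishes at $t=0$.} A random order on the $y$-legs
induces independent random orders on a subset and on its complement, so
$\sigma\Delta A=(\sigma A)/(y\to y+y')$. Gluing all the $y$-legs of this
series means gluing some $y$-legs of $\sigma A$ and renaming the others
$y'$. Write $\sigma A=F\exp(\frac\lambda2\st{y}{y})$, where $F$ contains
no strut $\st{y}{y}$. Lemma~\ref{lem:chains} with $S=\{y\}$ gives
\[
  \sigma\Theta_y\Delta A
  =\bigl[(H_{wu_y}F)/(y\to wy')\bigr]\cdot
   \exp\bigl(\tfrac{\lambda w}2\st{y'}{y'}\bigr).
\]
Every strut of $F$ has an end that stays free, and gluing preserves
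trivalent vertices. So by~\eqref{eq:legs} only finitely many terms
contribute to each degree. Since $wu_y=(w-1)/\lambda$, the right side is a
polynomial in $w$ in each degree. Its terms without $y'$-legs add up to
$\sigma\Theta_yA$, and \emph{all its other terms are divisible by $w$}.

Now $\Theta_y\Upsilon A=\mu\Theta_y\Delta A$. The map $\mu$ is linear and
preserves degree, and joining an empty strand $y'$ to $x$ changes nothing.
Hence in each degree $\Theta_y\Upsilon A-\Theta_yA$ is a polynomial in $w$
without constant term. Apply the remaining maps $\Theta_a$.
By~\eqref{eq:deg}, each $f_\alpha$ is such a polynomial too, and so it
vanishes at $t=0$.

\emph{Passing to $u=\infty$.} By proposition~\ref{prop:infty}, $f$ is a
polynomial in the entries of $(1-U\Lambda)^{-1}U$ and
$(1-U\Lambda')^{-1}U$. Divide row $y$ of both $1-U\Lambda$ and $U$ by
$u_y$. This leaves $(1-U\Lambda)^{-1}U$ unchanged. Both matrices become
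polynomial in $(t,v)$, and at $v=0$ the first has determinant $t-\lambda$.
The same holds for $\Lambda'$. As $\lambda\neq0$, the rational function
$f$ has no pole at $(t,v)=(0,0)$, and
\[ f|_{t=0}=\sum_\alpha f_\alpha|_{t=0}\,v^\alpha=0. \]
Thus $f$ vanishes identically on the hyperplane $1/u_y=0$. This hyperplane
contains the point $u=\infty$, where $f$ has no pole, so $f$ vanishes
there.
\end{proof}

\subsection{The Kirby moves.}

\begin{proof}[Proof of theorem~\ref{thm:inv} and
proposition~\ref{prop:main}]
We have seen that $\Aa_0$ is an invariant of unoriented regular links. Any
slide has matching orientations after reversing a component if necessary.
So by~(Z4) and proposition~\ref{prop:slide}, $\Aa_0$ is unchanged by a
slide over a component with nonzero framing. Reversals and slides change
the linking matrix by a congruence and so preserve $\sigma_\pm$. Hence
$\Aa$ is unchanged by these moves as well.

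By~(Z2), $\Theta(L\sqcup O_\pm)=\Theta(L)\Theta(O_\pm)$.
By~\eqref{eq:formula}, adding a split $O_\pm$ therefore multiplies $\Aa_0$
by $\Aa_0(O_\pm)$, which has constant term $1$ and is invertible. It also
raises $\sigma_\pm$ by one, so it leaves $\Aa$ unchanged.

All the moves in~(K) preserve regularity, and we have shown that they
preserve $\Aa$. So $\Aa(L)$ depends only on the manifold presented by $L$.
In particular it is unchanged by every handle slide. Since slides preserve
$\sigma_\pm$, the same is true of $\Aa_0$.
\end{proof}

\section{The universality proof}\label{sec:univ}

\subsection{The statement.}
Call a link \emph{unit diagonal} if its linking matrix is diagonal with
entries $\pm1$. An invariant $I$ of integer homology spheres has
\emph{Ohtsuki type $n$}~\cite{Oh} if
\[ \sum_{L'\subset L}(-1)^{|L'|}I(M_{L'})=0 \]
for every $(n+1)$-component unit diagonal link $L$ in an integer homology
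sphere $M$. Here $M_{L'}$ is the result of surgery on the sublink $L'$.

Let $D$ be a trivalent diagram of degree $m$, with $2m$ vertices and $3m$
edges. Thicken it to an oriented surface in $S^3$ that induces the cyclic
orders at the vertices. Replace each edge by the oriented boundary of its
band, with framing $+1$. In a ball around each vertex the resulting link
is a trivial tangle $B_0$ of three arcs; let $B$ be the Borromean tangle
with the same ends. Substituting $B-B_0$ at every vertex gives an
alternating sum $L_D$ of $2^{2m}$ links, all with identity linking matrix.
The Ohtsuki--Garoufalidis--Le map is $OGL(D)=(-1)^mL_D$; see
remark~\ref{rem:sign} for the sign. We need one more standard fact.
\begin{enumerate}
\item[(Z5)] \cite{Le}\ $Z(B)-Z(B_0)=\pm Y+(\text{terms of degree}\geq3)$,
  where $Y$ has one trivalent vertex and one leg on each arc. (The tangle
  $B$ is $B_0$ with a commutator of two pure braid generators inserted,
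  and the commutator of the two corresponding chords is $\pm Y$ by $STU$.)
\end{enumerate}

\begin{theorem}\label{thm:univ}
On integer homology spheres $\Aa$ is a universal Ohtsuki invariant. That
is:
\begin{enumerate}
\item its degree $m$ part has Ohtsuki type $3m$;
\item $\Aa(OGL(D))=D+(\text{terms of higher degree})$ for every trivalent
  diagram $D$.
\end{enumerate}
\end{theorem}

\subsection{Counting degrees.}

\begin{proof}[Proof of theorem~\ref{thm:univ}]
Let $L\subset S^3$ be unit diagonal, with framings $\epsilon_x=\pm1$. The
matrix $K$ of proposition~\ref{prop:infty} is then diagonal, with entries
$z_x=u_x/(1-\epsilon_xu_x)$. Therefore
\begin{equation}\label{eq:poly}
  \text{the degree $j$ part of $\Theta(L)$ is a polynomial in the $z_x$ of
  degree $\leq3j$.}
\end{equation}
The value $u_x=0$ corresponds to $z_x=0$, and $u_x=\infty$ corresponds to
$z_x=-\epsilon_x$.

(1) Present $M$ by a unit diagonal link in $S^3$, and slide the given
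$3m+1$ components over it until their linking numbers with it vanish. The
union is a unit diagonal link $L\subset S^3$. Put
\[ N(L)=\Theta(L)\Big/\prod_{x\in X}\Theta(O_{\epsilon_x}), \]
where the factor indexed by $x$ is written in the variable $z_x$. Series
with constant term $1$ that satisfy~\eqref{eq:poly} form a group under
multiplication, so $N(L)$ satisfies~\eqref{eq:poly}.

Setting $z_x=0$ keeps only the diagrams with no legs on $x$, so by~(Z2) it
turns $N(L)$ into $N(L\setminus x)$. Hence for any sublink $L'$, the
invariant $\Aa(L')$ is the value of $N(L)$ at $z_x=-\epsilon_x$ for
$x\in L'$ and $z_x=0$ otherwise. Ohtsuki's alternating sum is thus an
iterated difference in $3m+1$ distinct variables. It kills every
polynomial of degree at most $3m$.

(2) Give all the $u_x$ the same value $u$, and put $z=u/(1-u)$. By~(Z1)
and~(Z5), the series $\Zc(L_D)$ begins in degree $4m$, with the diagram
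that has a $Y$ at each vertex of $D$. The $2m$ signs from~(Z5) are equal,
so their product is $1$. Each circle carries two legs of this diagram, so
it is the closure of $\chi$ of the union of the $Y$'s, and $\Theta$ sends
it to $u^{3m}D$.

By~\eqref{eq:deg}, for $j\leq m$ the degree $j$ part of $\Theta(L_D)$ is
divisible by $u^{4m-j}$, and hence by $z^{4m-j}$. By~\eqref{eq:poly} it is
a polynomial in $z$ of degree at most $3j$. So it is zero for $j<m$, and
it equals $z^{3m}D$ for $j=m$. Setting $z=-1$ shows that $\Aa_0(L_D)$
begins with $(-1)^mD$. The factor $\Aa_0(O_+)^{-3m}$ is common to all the
links in $L_D$ and begins with $1$, so $\Aa(OGL(D))$ begins with $D$.
\end{proof}

\begin{remark}\label{rem:sign}
The description of $OGL$ in~\cite{A2} does not specify how the doubled
edges are twisted, and this leaves a sign free. A half twist in one band
reverses one arc relative to its vertex, and by~(Z2) it changes the sign
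of the leading term. Our factor $(-1)^m$ thus has the same effect as a
half twist in each of the $3m$ bands. The same factor appears
in~\cite{Le}.
\end{remark}

\section{Odds and ends}

\subsection{Doing without Fenn--Rourke moves.}\label{subsec:Kirby}
We used~(K) only to avoid slides over a component $y$ with framing zero.
These can also be treated directly, by a perturbation like those
in~\cite{A2,BL}. Take $A$ as in~(Z4), and put
\[ A_s=\chi\bigl(\sigma A\cdot\exp(\tfrac s2\st{y}{y})\bigr),
   \qquad s\in\mathbb C. \]
Both $A_s$ and $\Upsilon A_s$ are group-like, and they are polynomial in
$s$ in each degree. Their covariances have $yy$ entry $s$ and are
invertible at $s=0$. So the coordinates of $\Gint\sigma A_s$ and
$\Gint\sigma\Upsilon A_s$ are rational functions of $s$ with no pole at
$0$. By proposition~\ref{prop:slide} they agree for all but finitely many
$s$, and hence at $s=0$.

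\subsection{Integrating on circles.}
Section~5.2 of~\cite{A2} asks for a good definition of $\Gint$ on a domain
in $\calB^{\mathrm{links}}(X)\cong\calA(\circlearrowleft_X)$. One answer
is~\cite[proposition~2.2]{BL}. Propositions~\ref{prop:infty}
and~\ref{prop:closure} give another, in which no covariance has to be
chosen. The elements $A\in\calA(\circlearrowleft_X)$ for which every
coordinate of $\Theta(A)$ is rational with no pole at $u=\infty$ form a
linear subspace. It contains the images of all Gaussians with invertible
covariance, and $A\mapsto\Theta(A)|_{u=\infty}$ is a linear map on it that
extends $\Gint$.

\begin{thebibliography}{LMMO}

\bibitem[\AA1]{A1} D.~Bar-Natan, S.~Garoufalidis, L.~Rozansky and
D.~P.~Thurston, \emph{The \Arhus{} integral of rational homology 3-spheres
I: A highly non trivial flat connection on $S^3$}, Selecta Math. \textbf{8}
(2002) 315--339, arXiv:q-alg/9706004.

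\bibitem[\AA2]{A2} D.~Bar-Natan, S.~Garoufalidis, L.~Rozansky and
D.~P.~Thurston, \emph{The \Arhus{} integral of rational homology 3-spheres
II: Invariance and universality}, Selecta Math. \textbf{8} (2002)
341--371, arXiv:math/9801049.

\bibitem[\AA3]{A3} D.~Bar-Natan, S.~Garoufalidis, L.~Rozansky and
D.~P.~Thurston, \emph{The \Arhus{} integral of rational homology 3-spheres
III: Relation with the Le--Murakami--Ohtsuki invariant}, Selecta Math.
\textbf{10} (2004) 305--324, arXiv:math/9808013.

\bibitem[BN1]{BN1} D.~Bar-Natan, \emph{On the Vassiliev knot invariants},
Topology \textbf{34} (1995) 423--472.

\bibitem[BN2]{BN2} D.~Bar-Natan, \emph{Vassiliev homotopy string link
invariants}, J. Knot Theory Ramifications \textbf{4} (1995) 13--32.

\bibitem[BL]{BL} D.~Bar-Natan and R.~Lawrence, \emph{A rational surgery
formula for the LMO invariant}, Israel J. Math. \textbf{140} (2004)
29--60, arXiv:math/0007045.

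\bibitem[BV]{BV} D.~Bar-Natan and R.~van der Veen, \emph{Perturbed
Gaussian generating functions for universal knot invariants},
arXiv:2109.02057.

\bibitem[EV]{EV} B.~Enriquez and A.~Vera, \emph{A survey on the
Le--Murakami--Ohtsuki invariant for closed 3-manifolds}, arXiv:2406.06857.

\bibitem[FR]{FR} R.~Fenn and C.~Rourke, \emph{On Kirby's calculus of
links}, Topology \textbf{18} (1979) 1--15.

\bibitem[Ki]{Ki} R.~Kirby, \emph{A calculus for framed links in $S^3$},
Invent. Math. \textbf{45} (1978) 35--56.

\bibitem[Le]{Le} T.~T.~Q.~Le, \emph{An invariant of integral homology
3-spheres which is universal for all finite type invariants}, Amer. Math.
Soc. Transl. Ser.~2 \textbf{179} (1997) 75--100, arXiv:q-alg/9601002.

\bibitem[LM1]{LM1} T.~T.~Q.~Le and J.~Murakami, \emph{The universal
Vassiliev--Kontsevich invariant for framed oriented links}, Compositio
Math. \textbf{102} (1996) 41--64.

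\bibitem[LM2]{LM2} T.~T.~Q.~Le and J.~Murakami, \emph{Parallel version of
the universal Vassiliev--Kontsevich invariant}, J. Pure Appl. Algebra
\textbf{121} (1997) 271--291.

\bibitem[LMMO]{LMMO} T.~T.~Q.~Le, H.~Murakami, J.~Murakami and T.~Ohtsuki,
\emph{A three-manifold invariant via the Kontsevich integral}, Osaka J.
Math. \textbf{36} (1999) 365--395.

\bibitem[LMO]{LMO} T.~T.~Q.~Le, J.~Murakami and T.~Ohtsuki, \emph{On a
universal perturbative invariant of 3-manifolds}, Topology \textbf{37}
(1998) 539--574, arXiv:q-alg/9512002.

\bibitem[Mo]{Mo} I.~Moffatt, \emph{The \Arhus{} integral and the
$\mu$-invariants}, J. Knot Theory Ramifications \textbf{15} (2006)
361--377, arXiv:math/0511435.

\bibitem[Oh]{Oh} T.~Ohtsuki, \emph{Finite type invariants of integral
homology 3-spheres}, J. Knot Theory Ramifications \textbf{5} (1996)
101--115.

\end{thebibliography}

\end{document}
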